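\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[lemma]{Example}

\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Ci}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gota}{\mathfrak{a}}
\newcommand{\gotb}{\mathfrak{b}}
\newcommand{\gotn}{\mathfrak{n}}
\newcommand{\gotp}{\mathfrak{p}}
\newcommand{\gotq}{\mathfrak{q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Elliptic systems with a positive semigroup:\\
decoupling without separability, and lower-order terms}
\author{Claude}
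\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arendt, ter Elst and Sauter proved that a purely second-order elliptic system
with a positive semigroup decouples if its operator-valued coefficients have
separable range. They left open whether separability is needed.
We show that it is not, and that the decoupled system can be chosen with the
same bounds and ellipticity constant.
We also characterise positivity for systems with arbitrary bounded lower-order
terms: the only possible coupling is a cooperative potential, which may be singular.
Each component may have its own boundary condition, subject to two compatibility
conditions. Counterexamples show that neither can be omitted.
\end{abstract}

\section{Introduction}\label{S1}

A scalar elliptic operator in divergence form with real bounded measurable
coefficients gives rise to a positive semigroup.
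For systems, positivity is a severe restriction.
Arendt, ter Elst and Sauter \cite{AES} Theorem~1.1 consider purely second-order
systems with coefficients in $\cL(L_2(Y))$ and Dirichlet or Neumann boundary
conditions. They prove that the semigroup is positive precisely when the system
can be rewritten as a family of real scalar equations.
They assume that $L_2(Y)$ is separable and that the coefficients have separable
range in the operator norm. In \cite{AES} Section~6 they leave open whether the
latter assumption can be dropped.
In this paper we remove both assumptions and then add lower-order terms.

We first describe the setting.
Let $\Omega\subset\Ri^d$ be open and let $(Y,\Sigma,\nu)$ be any $\sigma$-finite
measure space. A {\bf coefficient} is a bounded function
$C\colon\Omega\to\cL(L_2(Y))$ such that $x\mapsto(C(x)f,g)_{L_2(Y)}$ is measurable
for all $f,g\in L_2(Y)$. We write $\|C\|_\infty=\sup_x\|C(x)\|$.
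A coefficient acts on $\cH=L_2(\Omega,L_2(Y))=L_2(\Omega\times Y)$ through
\[
(Cu,v)=\int_\Omega (C(x)u(x),v(x))_{L_2(Y)}\,dx .
\]
Put $\partial_0u=u$. Given coefficients $C_{kl}$ for $k,l\in\{0,\ldots,d\}$, define
\begin{equation}\label{ea}
\gota(u,v)=\sum_{k,l=0}^d (C_{kl}\,\partial_lu,\partial_kv)
\qquad (u,v\in H^1(\Omega,L_2(Y))).
\end{equation}
The form is {\bf purely second-order} if $C_{kl}=0$ whenever $k=0$ or $l=0$.

For a space $U$ of functions, $U_+$ denotes the cone of its positive elements.
We call $U$ a {\bf sublattice} if $(\RRe u)^+\in U$ for all $u\in U$.
For every $y\in Y$ let $V_y$ be a closed sublattice of $H^1(\Omega)$ which
contains $H^1_0(\Omega)$, and set
\begin{equation}\label{eV}
V=\{u\in H^1(\Omega,L_2(Y)) : u(\cdot,y)\in V_y \text{ for a.e.\ } y\in Y\}.
\end{equation}
We call $V$ {\bf admissible} if the following two conditions hold.
\begin{itemize}
\item[(V1)] There is a countable measurable partition $(Y_j)$ of $Y$ such that
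$V_y$ equals a fixed space $V_j$ for all $y\in Y_j$.
\item[(V2)] If $y,z\in Y$, $\varphi\in (V_y)_+$ and $\psi\in (V_z)_+$, then
$\varphi\wedge\psi\in V_y\cap V_z$.
\end{itemize}
Both hold if $V_y$ is independent of $y$. This covers $H^1_0(\Omega,L_2(Y))$,
$H^1(\Omega,L_2(Y))$ and all the form domains of \cite{AES} Section~5.
Condition (V2) also holds if each $V_y$ is an {\bf ideal}, which means that
$\varphi\in H^1(\Omega)$ and $0\le\varphi\le\psi\in V_y$ imply $\varphi\in V_y$.
So in a finite or countable system each component may have its own mixed
Dirichlet--Neumann condition.

Instead of pointwise ellipticity we only require G{\aa}rding's inequality:
there are $\mu>0$ and $\omega\ge0$ such that
\begin{equation}\label{eG}
\RRe\gota(u,u)+\omega\,\|u\|_\cH^2\ge\mu\sum_{k=1}^d\|\partial_ku\|_\cH^2
\qquad(u\in V).
\end{equation}
Let $A$ be the operator in $\cH$ associated with the restriction of $\gota$ to $V$,
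and let $S$ be the semigroup generated by $-A$.
It is {\bf positive} if $S_t\cH_+\subset\cH_+$ for all $t>0$.
Finally, a form $\gotb$ is {\bf real and decoupled} on $V$ if there are bounded
measurable functions $c_{kl}\colon\Omega\times Y\to\Ri$ such that
\begin{equation}\label{eb}
\gotb(u,v)=\sum_{k,l=0}^d\int_{\Omega\times Y}
c_{kl}\,(\partial_lu)\,\overline{\partial_kv}
\qquad(u,v\in V).
\end{equation}
Our first theorem answers the question of \cite{AES}.

\begin{thm}\label{t1}
Let $V$ be admissible, let $\gota$ be purely second-order and assume \eqref{eG}.
The following conditions are equivalent.
\begin{itemize}
\item[\rm(i)] $S$ is positive.
\item[\rm(ii)] $\gota$ is real and decoupled on $V$, with $c_{kl}=0$ whenever
$k=0$ or $l=0$.
\item[\rm(iii)] There are positive semigroups $S^{(y)}$ on $L_2(\Omega)$ such that
for all $t>0$ and $u\in\cH$ one has
$(S_tu)(\cdot,y)=S^{(y)}_t\,u(\cdot,y)$ for a.e.\ $y\in Y$.
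\end{itemize}
If they hold, then the $c_{kl}$ can be chosen such that
\begin{equation}\label{econst}
\|c_{kl}\|_\infty\le\|C_{kl}\|_\infty
\quad\text{and}\quad
\sum_{k,l=1}^d c_{kl}(x,y)\,\xi_k\,\xi_l\ge\mu\,|\xi|^2
\end{equation}
for a.e.\ $(x,y)\in\Omega\times Y$ and all $\xi\in\Ri^d$.
\end{thm}

In \cite{AES}, Condition~(iii) and the preservation of the constants are obtained
for countable~$Y$.
With lower-order terms a positive semigroup need not decouple.
The main theorem of this paper identifies the coupling which can occur.

\begin{thm}\label{t2}
Let $V$ be admissible and assume \eqref{eG}. The following conditions are equivalent.
\begin{itemize}
\item[\rm(i)] $S$ is positive.
\item[\rm(ii)] One has $\gota=\gotb-\gotp$ on $V\times V$, where $\gotb$ is real and
decoupled,
\begin{equation}\label{ep}
\gotp(u,v)=(Qu,v)+\sum_{k=1}^d\Big((B_k\,\partial_ku,v)+(B_ku,\partial_kv)\Big)
\end{equation}
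with coefficients $Q,B_1,\ldots,B_d$, and $\gotp(u,v)\ge0$ for all $u,v\in V_+$.
\end{itemize}
If they hold, then one can achieve \eqref{econst}.
If in addition $\gota$ is purely second-order, one can also achieve $\gotp=0$.
\end{thm}

The same $B_k$ appears twice in \eqref{ep}. Hence in $\Omega$ the form $\gotp$
acts as the potential $Q-\sum_k\partial_kB_k$, and the sign condition says that
this potential is cooperative. It need not be a function.

\begin{exam}\label{x1}
Let $\Omega=\Ri$, $Y=\{1,2\}$, $V=H^1(\Ri)^2$ and
\[
\gota(u,v)=\sum_{j=1}^2\int_\Ri u_j'\,\overline{v_j'}
+\int_0^\infty (u_1\,\overline{v_2})' .
\]
Theorem~\ref{t2}(ii) holds with $\gotp(u,v)=u_1(0)\,\overline{v_2(0)}$.
So the semigroup is positive, and the two equations are coupled by a point mass.
\end{exam}

For Dirichlet boundary conditions we obtain a test in terms of the given
coefficients. If $Y$ is finite, it concerns the off-diagonal entries of the
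matrices $C_{kl}(x)$.

\begin{cor}\label{c1}
Let $V=H^1_0(\Omega,L_2(Y))$, assume \eqref{eG} and suppose that all $C_{kl}(x)$
map real functions to real functions.
Then $S$ is positive if and only if for all $f,g\in L_2(Y)_+$ with $fg=0$ the
functions $a_{kl}=(C_{kl}(\cdot)f,g)_{L_2(Y)}$ satisfy
\begin{equation}\label{etest}
a_{kl}+a_{lk}=0,\qquad
a_{0l}-a_{l0}=\sum_{m=1}^d\partial_ma_{ml},\qquad
a_{00}\le\sum_{m=1}^d\partial_ma_{m0}
\end{equation}
as distributions on $\Omega$, for all $k,l\in\{1,\ldots,d\}$.
\end{cor}

One would like to have Theorem~\ref{t1} for every space of the form \eqref{eV},
or at least whenever all $V_y$ are ideals. Both statements are false.
In Section~\ref{S5} we construct positive semigroups of symmetric purely
second-order systems which do not decouple. In the first example only (V2) fails.
In the second, all $V_y$ describe mixed boundary conditions and only (V1) fails.
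Such coupling can only take place at the boundary:
by Theorem~\ref{tloc} the decomposition of Theorem~\ref{t2} holds on test
functions for every boundary condition, even for degenerate and merely locally
bounded coefficients.

The proof in \cite{AES} applies a projection of Voigt \cite{Voi} to each operator
$C_{kl}(x)$. Separability is used to interchange this projection with an integral
over $\Omega$. We avoid the interchange by averaging the whole form over finite
partitions of $Y$. This is the diagonal process of von Neumann and
Kadison--Singer \cite{KS}, and we recall it in Section~\ref{S2}.
In Section~\ref{S3} we show that the averaged form exceeds $\gota$ by a positive
form, and that a positive differential form is always a potential.
Here we use an observation of Buskes and van Rooij \cite{BR}: a positive bilinear
form on a vector lattice which vanishes on disjoint pairs is symmetric.
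The theorems are proved in Section~\ref{S4}.

The closest earlier work is \cite{AES}. There the range condition is already
removed for symmetric forms, for $L_2(Y)=\ell_2$ and in two cases with $d=2$,
see \cite{AES} Theorem~5.1.
For finite systems with regular coefficients, Otsuka \cite{Ots} showed that
positivity allows only cooperative coupling of order zero, and Kresin--Maz'ya
\cite{KM} treat general invariant convex bodies.
Khalil--Maichine \cite{KhM} Section~5 characterise positivity for finite systems
on $\Ri^d$ with a scalar principal part and $C_{k0}=0$ for $k\ge1$.
Cardanobile--Mugnolo \cite{CM} give an abstract positivity criterion for finite
matrices of forms.

\section{Preliminaries}\label{S2}

This section contains the facts on Sobolev spaces, positivity and averaging which
we need later.

Write $\cH^1=H^1(\Omega,L_2(Y))$. Every $u\in\cH^1$ takes almost all its values in a
separable subspace of $L_2(Y)$. Expansion in an orthonormal basis of that subspace
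shows that the tensors $\varphi\otimes f$ with $\varphi\in H^1(\Omega)$ and
$f\in L_2(Y)$ are total in $\cH^1$.
Hence $\cH^1=L_2(Y,H^1(\Omega))$. We write $u_y=u(\cdot,y)$.
The space $H^1(\Omega)$ is a sublattice, and for all $\varphi,\psi\in H^1(\Omega)$
\begin{equation}\label{eloc}
\nabla\varphi=\nabla\psi\quad\text{a.e.\ on }[\varphi=\psi],
\end{equation}
see \cite{GT} Lemmas~7.6 and 7.7. Applying this for each $y$, we see that a form
as in \eqref{eb} satisfies
\begin{equation}\label{ebloc}
\gotb(u^+,u^-)=0\quad\text{for all real }u.
\end{equation}

For $F\in\Sigma$ we abbreviate $\one_{\Omega\times F}$ to $\one_F$.
Any $V$ as in \eqref{eV} is a closed sublattice of $\cH^1$ which contains
$H^1_0(\Omega,L_2(Y))$ and satisfies $\one_FV\subset V$.
If (V1) holds, then approximation by simple functions on each $Y_j$ shows that
every $u\in V_+$ is a limit in $\cH^1$ of finite sums of tensors
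\begin{equation}\label{etens}
\varphi\otimes\one_F\quad\text{with }\varphi\in(V_j)_+,\ F\subset Y_j
\text{ and }\nu(F)<\infty .
\end{equation}

We say that a form $\gota$ satisfies the {\bf Beurling--Deny condition} on a
sublattice $U$ if
\begin{equation}\label{eBD}
\gota(u,v)\in\Ri\quad\text{and}\quad\gota(u^+,u^-)\le0
\qquad\text{for all real }u,v\in U .
\end{equation}
The next result is \cite{Ouh} Theorem~2.6. It is stated there for accretive forms,
but adding a real multiple of the inner product changes neither condition.

\begin{thm}[Ouhabaz]\label{tO}
The semigroup associated with a densely defined closed sectorial form in an
$L_2$-space is positive if and only if the form domain is a sublattice on which
\eqref{eBD} holds.
\end{thm}

The finite measurable partitions $\pi$ of $Y$ are directed by refinement.
Fix an ultrafilter $\cU$ on the set of these partitions which contains, for
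each $\pi$, the set of all refinements of $\pi$.

\begin{lemma}\label{lE}
For every coefficient $C$ there is a unique $E(C)\in L_\infty(\Omega\times Y)$ with
\[
\int_{\Omega\times Y}E(C)\,u\,\overline v
=\lim_{\pi\to\cU}\sum_{F\in\pi}(C\one_Fu,\one_Fv)
\qquad(u,v\in\cH).
\]
Moreover, $\|E(C)\|_\infty\le\|C\|_\infty$. If all $C(x)$ map real functions to
real functions, then $E(C)$ is real.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality the sums are bounded by
$\|C\|_\infty\|u\|_\cH\|v\|_\cH$.
So the limit exists and equals $(Tu,v)$ for an operator $T$ with
$\|T\|\le\|C\|_\infty$.
The operator $T_\pi=\sum_{F\in\pi}\one_FC\one_F$ commutes with $\one_{G\times Y}$ for
all measurable $G\subset\Omega$. It commutes with $\one_{F'}$ as soon as $\pi$
refines $\{F',Y\setminus F'\}$. Therefore $T$ commutes with the indicator of every
measurable rectangle. The sets whose indicators commute with $T$ form a
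$\sigma$-algebra, so $T$ commutes with $\one_Z$ for all measurable
$Z\subset\Omega\times Y$.

Choose a strictly positive $h\in\cH$ and put $E(C)=(Th)/h$.
Then $T(\one_Zh)=E(C)\,\one_Zh$ for all~$Z$. Hence $\|E(C)\|_\infty\le\|T\|$, and by
density $T$ is multiplication by $E(C)$.
Uniqueness and the last assertion follow from the displayed formula.
\end{proof}

\section{Sesquilinear forms}\label{S3}

In this section we derive the decomposition $\gota=\gotb-\gotp$ from
\eqref{eBD}. Ellipticity plays no role. We start with scalar forms which are
positive on all pairs of positive functions.

\begin{lemma}\label{lscalar}
Let $n_{kl}\in L_\infty(\Omega,\Ri)$ for $k,l\in\{0,\ldots,d\}$ and define
\[
\gotq(\varphi,\psi)=\sum_{k,l=0}^d\int_\Omega n_{kl}\,(\partial_l\varphi)\,\partial_k\psi
\]
for real $\varphi,\psi\in H^1(\Omega)$.
Let $U_1,U_2$ be sublattices of $H^1(\Omega)$ which contain $H^1_0(\Omega)$.
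Suppose that $\varphi\wedge\psi\in U_1\cap U_2$ and $\gotq(\varphi,\psi)\ge0$ for all
$\varphi\in(U_1)_+$ and $\psi\in(U_2)_+$. Then
\begin{itemize}
\item[\rm(a)] $n_{kl}+n_{lk}=0$ a.e.\ for all $k,l\in\{1,\ldots,d\}$, and
\item[\rm(b)] $\gotq(\varphi,\psi)=\gotq(\psi,\varphi)$ for all real
$\varphi\in U_1$ and $\psi\in U_2$.
\end{itemize}
\end{lemma}

\begin{proof}
`(a)'. Let $\varphi,\alpha\in C_c^\infty(\Omega,\Ri)$ with $|\alpha|\le\varphi$. Then
\[
2\gotq(\varphi,\varphi)\pm2\gotq(\alpha,\alpha)
=\gotq(\varphi+\alpha,\varphi\pm\alpha)+\gotq(\varphi-\alpha,\varphi\mp\alpha)\ge0,
\]
so $|\gotq(\alpha,\alpha)|\le\gotq(\varphi,\varphi)$.
For $\xi\in\Ri^d$ and $t>0$ apply this to $\alpha=\varphi\cos(t\,\xi\cdot x)$ and to
$\beta=\varphi\sin(t\,\xi\cdot x)$. Since
\[
\gotq(\alpha,\alpha)+\gotq(\beta,\beta)
=\gotq(\varphi,\varphi)+t^2\int_\Omega\sum_{k,l=1}^dn_{kl}\,\xi_k\,\xi_l\,\varphi^2
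\]
stays bounded as $t\to\infty$, the integral vanishes.
This holds for all $\varphi\in C_c^\infty(\Omega)_+$, and these functions are dense
in $L_2(\Omega)_+$. Hence $\sum_{k,l=1}^d n_{kl}\xi_k\xi_l=0$ a.e., for every $\xi$.

`(b)'. It suffices to consider positive $\varphi$ and $\psi$.
Write $U=U_1\cap U_2$.

\noindent{\bf Step 1.} Suppose that $\varphi,\psi\in U_+$.
This is the situation of \cite{BR}, and we give a direct argument.
Put $\sigma=\varphi+\psi$, let $n\ge1$ and define
\[
\sigma_j=\big(\sigma-|n\varphi-j\sigma|\big)^+\in U_+\qquad(j=0,\ldots,n).
\]
Where $\sigma>0$, the quotient $\sigma_j/\sigma$ is the value at
$\varphi/\sigma\in[0,1]$ of the hat function with peak at $j/n$. Therefore
\[
\sum_j\sigma_j=\sigma,\qquad\sum_jj\,\sigma_j=n\varphi,\qquad
\sigma_i\,\sigma_j=0\ \text{ if }|i-j|\ge2 .
\]
By \eqref{eloc} one has $\gotq(\sigma_i,\sigma_j)=0$ if $|i-j|\ge2$.
The other $\gotq(\sigma_i,\sigma_j)$ are non-negative. Hence
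\[
n\,|\gotq(\varphi,\psi)-\gotq(\psi,\varphi)|
=n\,|\gotq(\varphi,\sigma)-\gotq(\sigma,\varphi)|
=\Big|\sum_{i,j}(i-j)\,\gotq(\sigma_i,\sigma_j)\Big|
\le\gotq(\sigma,\sigma).
\]
Letting $n\to\infty$ gives $\gotq(\varphi,\psi)=\gotq(\psi,\varphi)$.

\noindent{\bf Step 2.} Let $\varphi\in(U_1)_+$ and $\psi\in(U_2)_+$. Define
\[
\kappa(\varphi,\psi)=\sum_{k,l=0}^d(n_{kl}-n_{lk})\,(\partial_l\varphi)\,\partial_k\psi
\in L_1(\Omega).
\]
We have to show that $\int_\Omega\kappa(\varphi,\psi)=0$.
For $m\ge1$ the functions $\varphi_m=\varphi\wedge m\psi$ and
$\psi_m=\psi\wedge m\varphi$ belong to $U_+$.
So $\int_\Omega\kappa(\varphi_m,\psi_m)=0$ by Step~1.

On $G_m=[\varphi<m\psi]\cap[\psi<m\varphi]$ the pair $(\varphi_m,\psi_m)$ equals
$(\varphi,\psi)$. At every other point it equals $(m\psi,\psi)$ or
$(\varphi,m\varphi)$. Since $\kappa$ is pointwise antisymmetric, \eqref{eloc} gives
$\kappa(\varphi_m,\psi_m)=\one_{G_m}\kappa(\varphi,\psi)$ a.e.
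The sets $G_m$ increase to $[\varphi\psi>0]$, and outside this set
$\kappa(\varphi,\psi)=0$ a.e., again by \eqref{eloc}.
The claim follows by dominated convergence.
\end{proof}

Now let $\gota$ be as in \eqref{ea}. As in \cite{AES} Proposition~4.1 we pass to
the real parts of the coefficients, defined by
\[
R_{kl}(x)f=\tfrac12\Big(C_{kl}(x)f+\overline{C_{kl}(x)\overline f}\Big).
\]
These are coefficients with $\|R_{kl}\|_\infty\le\|C_{kl}\|_\infty$, and
$(R_{kl}u,v)=\RRe(C_{kl}u,v)$ for real $u,v\in\cH$.
Let $c_{kl}$ be a real product measurable representative of $E(R_{kl})$ which is
everywhere bounded by $\|C_{kl}\|_\infty$. Define further coefficients by
\begin{equation}\label{edef}
N_{kl}(x)f=c_{kl}(x,\cdot)\,f-R_{kl}(x)f,\qquad
Q=N_{00},\qquad B_k=\tfrac12(N_{0k}+N_{k0}).
\end{equation}
Let $\gotb$ and $\gotp$ be the forms \eqref{eb} and \eqref{ep} with these data.
If $\gota$ is purely second-order, then $c_{kl}$ and $N_{kl}$ vanish whenever $k=0$
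or $l=0$. In that case $\gotp=0$.

\begin{prop}\label{pmain}
Let $V$ be admissible and suppose that $\gota$ satisfies \eqref{eBD} on $V$.
Then $\gota=\gotb-\gotp$ on $V\times V$ and $\gotp\ge0$ on $V_+\times V_+$. Moreover,
\begin{equation}\label{elim}
\gotb(u,v)=\lim_{\pi\to\cU}\sum_{F\in\pi}\gota(\one_Fu,\one_Fv)
\qquad(u,v\in V).
\end{equation}
\end{prop}

\begin{proof}
The form $\gota$ is real on the real elements of $V$, and these span $V$.
So on $V\times V$ one may replace $C_{kl}$ by $R_{kl}$ in \eqref{ea}.
Since $\partial_k$ commutes with $\one_F$, Lemma~\ref{lE} gives \eqref{elim}.
Put $\gotn=\gotb-\gota$. Then
$\gotn(u,v)=\sum_{k,l=0}^d(N_{kl}\partial_lu,\partial_kv)$ for all $u,v\in V$.

Let $u,v\in V_+$ and let $F,F'\in\Sigma$ be disjoint.
The positive and negative parts of $\one_Fu-\one_{F'}v\in V$ are $\one_Fu$ and
$\one_{F'}v$. So $\gota(\one_Fu,\one_{F'}v)\le0$ by \eqref{eBD}, and \eqref{elim} yields
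\[
\gotn(u,v)=-\lim_{\pi\to\cU}\sum_{F,F'\in\pi,\ F\ne F'}\gota(\one_Fu,\one_{F'}v)\ge0 .
\]

It remains to prove that $\gotn=\gotp$ on $V\times V$.
Let $F\subset Y_i$ and $F'\subset Y_j$ have finite measure. They need not be disjoint.
Put $n_{kl}=(N_{kl}(\cdot)\one_F,\one_{F'})_{L_2(Y)}\in L_\infty(\Omega,\Ri)$ and let
$\gotq$ be the corresponding form of Lemma~\ref{lscalar}.
If $\varphi\in(V_i)_+$ and $\psi\in(V_j)_+$, then
$\gotq(\varphi,\psi)=\gotn(\varphi\otimes\one_F,\psi\otimes\one_{F'})\ge0$.
In view of (V2) the lemma applies with $U_1=V_i$ and $U_2=V_j$.
Using first (b) and then (a) we obtain
\begin{align*}
\gotq(\varphi,\psi)
&=\sum_{k,l=0}^d\int_\Omega\tfrac12(n_{kl}+n_{lk})\,(\partial_l\varphi)\,\partial_k\psi\\
&=\int_\Omega n_{00}\,\varphi\,\psi
+\sum_{k=1}^d\int_\Omega\tfrac12(n_{0k}+n_{k0})\,
\big((\partial_k\varphi)\,\psi+\varphi\,\partial_k\psi\big)
=\gotp(\varphi\otimes\one_F,\psi\otimes\one_{F'}).
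\end{align*}
Both $\gotn$ and $\gotp$ are continuous and the tensors \eqref{etens} are total
in $V$. So $\gotn=\gotp$ on $V\times V$.
\end{proof}

For $u,v\in V_+$ the sums in \eqref{elim} increase under refinement.
Hence the restrictions of $\gotb$ and $\gotp$ to $V$ do not depend on $\cU$.

\section{Positive semigroups}\label{S4}

We now prove the results of the introduction, and then a local version without
assumptions on ellipticity or boundary conditions.
Let $\cD$ be the span of all $\varphi\otimes f$ with $\varphi\in C_c^\infty(\Omega)$
and $f\in L_2(Y)$.

\begin{proof}[\bf Proof of Theorem~\ref{t2}]
`(ii)$\Rightarrow$(i)'.
The form $\gotp$ is non-negative on $V_+\times V_+$, so it is real on real elements
of $V$. Hence so is $\gota$. By \eqref{ebloc} one has
$\gota(u^+,u^-)=-\gotp(u^+,u^-)\le0$ for real $u\in V$.
Now apply Theorem~\ref{tO}.

`(i)$\Rightarrow$(ii)'. This follows from Theorem~\ref{tO} and
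Proposition~\ref{pmain}. The construction gives
$\|c_{kl}\|_\infty\le\|C_{kl}\|_\infty$, and $\gotp=0$ in the purely second-order case.

It remains to prove the ellipticity in \eqref{econst}. Apply \eqref{eG} to
$\one_Fu$, sum over $F\in\pi$ and use \eqref{elim}. This shows that $\gotb$ satisfies
\eqref{eG} with the same $\mu$ and $\omega$.
Insert $u=e^{it\xi\cdot x}h$ with $h\in\cD$, divide by $t^2$ and let $t\to\infty$. Then
\[
\int_{\Omega\times Y}\Big(\sum_{k,l=1}^dc_{kl}\,\xi_k\,\xi_l-\mu\,|\xi|^2\Big)|h|^2\ge0 .
\]
By density this holds for all $h\in\cH$. So the bracket is non-negative a.e.
Finally let $\xi$ run through a countable dense subset of $\Ri^d$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t1}]
The equivalence of (i) and (ii), together with \eqref{econst}, follows from
Theorem~\ref{t2} and the construction of the $c_{kl}$.
The implication (iii)$\Rightarrow$(i) is clear.

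`(i)$\Rightarrow$(iii)'. Choose $c_{kl}$ as in (ii) with \eqref{econst}.
For a.e.\ $y$ the form
\[
\gotb_y(\varphi,\psi)=\sum_{k,l=1}^d\int_\Omega
c_{kl}(x,y)\,(\partial_l\varphi)\,\overline{\partial_k\psi}\,dx
\]
with domain $V_y$ is closed, sectorial and accretive.
Let $A_y$ be the associated operator and $S^{(y)}$ the semigroup generated by $-A_y$.
It is positive by Theorem~\ref{tO}. For the remaining $y$ put $S^{(y)}_t=I$.

Let $\lambda>\omega$, $h\in\cH$ and $u=(\lambda I+A)^{-1}h$.
Testing with $\psi\otimes\one_F$, where $\psi\in V_j$ and $F\subset Y_j$ has finite
measure, gives
\[
\gotb_y(u_y,\psi)+\lambda\,(u_y,\psi)_{L_2(\Omega)}=(h_y,\psi)_{L_2(\Omega)}
\quad\text{for a.e.\ }y\in Y_j .
\]
Since $V_j$ is separable, the null set can be chosen independently of $\psi$.
Thus $u_y=(\lambda I+A_y)^{-1}h_y$ for a.e.\ $y$. By iteration
$((I+\frac tnA)^{-n}h)_y=(I+\frac tnA_y)^{-n}h_y$ for a.e.\ $y$ and all large $n$.
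Euler's formula and passage to an a.e.\ convergent subsequence give (iii).
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{c1}]
For $f,g\in L_2(Y)_+$ with $fg=0$ put
$\gotq_{f,g}(\varphi,\psi)=\gota(\varphi\otimes f,\psi\otimes g)$.
We claim that $S$ is positive if and only if each $\gotq_{f,g}$ is non-positive on
pairs from $C_c^\infty(\Omega)_+$. By density one may equally use $H^1_0(\Omega)_+$.
Necessity follows from \eqref{eBD}, applied to $\varphi\otimes f-\psi\otimes g$.
Conversely, approximation by sums of the tensors \eqref{etens} gives
$\gota(\one_Fu,\one_{F'}v)\le0$ for all $u,v\in V_+$ and disjoint $F,F'\in\Sigma$.
Hence
\[
\gota(u^+,u^-)\le\sum_{F\in\pi}\gota(\one_Fu^+,\one_Fu^-)
\]
for all real $u\in V$ and all $\pi$. By Lemma~\ref{lE} and \eqref{ebloc} the right
hand side tends to $0$ along $\cU$. So \eqref{eBD} holds and the claim follows.

Fix $f$ and $g$, and write $\gotq=\gotq_{f,g}$.
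If the first condition in \eqref{etest} holds, then
\begin{equation}\label{edist}
\gotq(\varphi,\psi)=\sum_{l=1}^d\langle D_l,\psi\,\partial_l\varphi\rangle
+\langle D_0,\varphi\psi\rangle
\qquad(\varphi,\psi\in C_c^\infty(\Omega,\Ri)),
\end{equation}
where $D_l=a_{0l}-a_{l0}-\sum_{m=1}^d\partial_ma_{ml}$ and
$D_0=a_{00}-\sum_{m=1}^d\partial_ma_{m0}$.
So \eqref{etest} implies that $\gotq\le0$ on positive pairs.

Conversely, suppose that $\gotq\le0$ on positive pairs. Lemma~\ref{lscalar}, applied
to $-\gotq$, gives the first condition and the symmetry of $\gotq$. Then
\eqref{edist} yields
\[
0=\gotq(x_l\psi,\psi)-\gotq(\psi,x_l\psi)=\langle D_l,\psi^2\rangle
\]
for all real test functions $\psi$. By polarisation $D_l=0$ for $l\ge1$.
Finally $D_0\le0$ by \eqref{edist}.
\end{proof}

\begin{thm}\label{tloc}
Let the functions $C_{kl}$ be weakly measurable as before, but only bounded on
compact subsets of $\Omega$. Suppose that the form \eqref{ea} on $\cD$ has a closed
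sectorial extension whose semigroup is positive.
Then Condition~{\rm(ii)} of Theorem~\ref{t2} holds with $\cD$ in place of $V$, and
with $c_{kl}$, $Q$ and $B_k$ bounded for $x$ in compact subsets of $\Omega$.
If $\gota$ is purely second-order, then one can take $\gotp=0$.
\end{thm}

\begin{proof}
Let $\Omega'$ be open and relatively compact in $\Omega$.
The elements of $\cD$ supported in $\Omega'$ are dense in
$V'=H^1_0(\Omega',L_2(Y))$, and on them the form norm is dominated by the
$\cH^1$-norm. Hence the domain of the closed extension contains $V'$, and there the
extension is given by \eqref{ea}. By Theorem~\ref{tO} it satisfies \eqref{eBD} on $V'$.
So Proposition~\ref{pmain} applies on $\Omega'$.
The formula in Lemma~\ref{lE} shows that the functions $c_{kl}$ obtained for two
such sets agree a.e.\ over their intersection. Patch them together along an
exhaustion of $\Omega$ and define $Q$ and $B_k$ by \eqref{edef}.
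\end{proof}

\section{Boundary conditions}\label{S5}

In this section we show that Theorem~\ref{t1} fails if either (V1) or (V2) is omitted.
In both examples $V$ is of the form \eqref{eV}, and $\gota$ is symmetric and purely
second-order. The coefficients are real, norm continuous and pointwise elliptic.
So all hypotheses of \cite{AES} Theorem~1.1 hold, apart from the choice of $V$.
In each case we verify \eqref{eBD} and find $u,v\in V$ and disjoint
$F,F'\in\Sigma$ with
\begin{equation}\label{ecoupled}
\gota(\one_Fu,\one_{F'}v)\ne0 .
\end{equation}
This contradicts Condition~(ii) of Theorem~\ref{t1}. It also contradicts
Condition~(iii), because $\gota(u,v)=\lim_{t\downarrow0}t^{-1}(u-S_tu,v)$ for all
$u,v\in V$.

\begin{exam}[Condition (V2) is needed]\label{x2}
Let $\Omega=(0,1)^2$, $Y=\{1,2\}$ and $V_j=H^1_0(\Omega)+\Ci x_j$.
For $u\in V=V_1\times V_2$ let $\alpha_j(u)$ be the number for which $u_j$ has trace
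$\alpha_j(u)\,x_j$. Since $x_j\ge0$, the spaces $V_j$ are closed sublattices, and
$\alpha_j(u^\pm)=\alpha_j(u)^\pm$ for real $u$. Put
\[
J(\varphi,\psi)=\int_\Omega\big((\partial_1\varphi)\,\partial_2\psi
-(\partial_2\varphi)\,\partial_1\psi\big)
\]
and
\[
\gota(u,v)=\sum_{j=1}^2\int_\Omega\nabla u_j\cdot\overline{\nabla v_j}
-\tfrac12J(u_1,\overline{v_2})-\tfrac12J(\overline{v_1},u_2).
\]
The coefficients are constant and pointwise elliptic with $\mu=\frac12$.
The form $J$ vanishes if one of its arguments is in $H^1_0(\Omega)$, and
$J(x_1,x_2)=1$. So $J(u_1,\overline{v_2})=\alpha_1(u)\,\overline{\alpha_2(v)}$.
For real $u\in V$ this gives
\[
\gota(u^+,u^-)=-\tfrac12\big(\alpha_1(u)^+\alpha_2(u)^-+\alpha_1(u)^-\alpha_2(u)^+\big)\le0 .
\]
Hence $S$ is positive. But $\gota((x_1,0),(0,x_2))=-\frac12$.
\end{exam}

These boundary conditions are nonlocal. For an example with local boundary
conditions we need a vector field which has divergence $1$, but vanishes wherever
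the trace of a suitable $H^1$-function does not.
The construction is in the spirit of Alberti's Lusin type theorem \cite{Alb} and of
the concentrated pipe flows in \cite{MS}.
Write points of $\Ri^5$ as $x=(x',s)$ with $x'\in\Ri^4$, and let $\gamma$ denote the
trace on $\{s=0\}$.

\begin{lemma}\label{lw}
Let $\widetilde K=(-1,1)^4$. There exist $w\in L_2(\widetilde K,\Ri^4)$ and
$\theta\in H^1(\widetilde K\times(0,1))_+$ such that $\divv w=1$ as distributions,
$\gamma\theta\ne0$ and $(\gamma\theta)\,w=0$ a.e.
\end{lemma}

\begin{proof}
Let $\varepsilon\in(0,1)$. Below, $c$ denotes constants independent of
$\varepsilon$ and $n$. For $n\ge1$ put
\[
\delta_n=\varepsilon\,2^{-n},\qquad
I_n=3^{-n}\big(\mathbb Z+[0,\delta_n]\big),\qquad
\beta_n=\delta_n^{-1}\one_{I_n},
\]
and put $\beta_0=0$. For $n\ge1$ the function $\beta_n$ has period $3^{-n}$ and mean $1$.
Therefore $h_n(t)=\int_0^t(\beta_{n+1}-\beta_n)$ satisfies $|h_n|\le3^{-n}$ on $(-1,1)$
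for all $n\ge0$. Define the vector field $w^{(n)}$ by
\[
w^{(n)}_k(x')=h_n(x_k)\prod_{j<k}\beta_{n+1}(x_j)\prod_{j>k}\beta_n(x_j)
\qquad(k=1,\ldots,4),
\]
where $j$ runs through $\{1,\ldots,4\}$.
With $\rho_n(x')=\prod_{j}\beta_n(x_j)$, telescoping gives
$\divv w^{(n)}=\rho_{n+1}-\rho_n$. Since $\int_{-1}^1\beta_n^2=2\delta_n^{-1}$ for
$n\ge1$, one has
\[
\|w^{(n)}\|_{L_2(\widetilde K)}\le c\,3^{-n}\,\delta_{n+1}^{-3/2}
\le c\,\varepsilon^{-3/2}\,(\sqrt8/3)^n .
\]
So $w=\sum_{n\ge0}w^{(n)}$ converges in $L_2$. As $\rho_0=0$ and $\rho_n\to1$ in the
sense of distributions, $\divv w=1$.

For $n\ge1$ let $T_n$ be the set of all $x'\in\Ri^4$ with at least three coordinates
in $I_n\cup I_{n+1}$. Then $w^{(n)}$ vanishes outside $T_n$, and $w^{(0)}$ vanishes
outside $T_1$. Put $r_n=3^{-n}\delta_n$ and
\[
\theta_n(x)=\big(1-r_n^{-1}\dist(x,T_n\times\{0\})\big)^+ .
\]
The $r_n$-neighbourhood of $I_n\cup I_{n+1}$ meets $(-1,1)$ in a set of measure at
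most $c\,\delta_n$. So in $\widetilde K\times(0,1)$ the function $\theta_n$ vanishes
outside a set of measure at most $c\,r_n\delta_n^3$. Since $0\le\theta_n\le1$ and
$|\nabla\theta_n|\le r_n^{-1}$, it follows that
\[
\|\theta_n\|_{H^1}^2\le c\,r_n^{-1}\delta_n^3=c\,\varepsilon^2\,(3/4)^n .
\]
Hence $\Theta=\sum_{n\ge1}\theta_n$ satisfies $\|\Theta\|_{H^1}\le c\,\varepsilon$,
and $\gamma\Theta\ge1$ a.e.\ on $[w\ne0]$. Let $\theta=(1-\Theta)^+$.
Then $(\gamma\theta)\,w=0$. If $\varepsilon$ is small, the trace inequality rules out
that $\gamma\Theta\ge1$ a.e.\ on $\widetilde K$. So $\gamma\theta\neq0$.
\end{proof}

\begin{exam}[Condition (V1) is needed]\label{x3}
Let $K=(0,1)^4$, $\Omega=K\times(0,1)$ and $Y=K$ with Lebesgue measure.
Let $w$ and $\theta$ be as in Lemma~\ref{lw}, and write $w^y(x')=w(x'-y)$ for
$x',y\in K$. Let $W$ be the space of all functions in $H^1(\Omega)$ whose trace
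vanishes on $\partial\Omega\setminus(K\times\{0\})$.
It is the closure of $C_c^\infty(K\times[0,1))$. Define
\[
V_y=\{\varphi\in W:(\gamma\varphi)\,w^y=0\text{ a.e.\ on }K\}.
\]
These spaces are closed ideals, so (V2) holds.
For $k\in\{1,\ldots,4\}$ define
\[
(L_k(x)f)(z)=\int_Y\big(w_k(x'-y)-w_k(x'-z)\big)\,f(y)\,dy .
\]
The operators $L_k(x)$ are real and skew-adjoint with norm at most $2\|w\|_2$.
They depend norm continuously on $x$, since translation is continuous in $L_2$. Put
\[
\gotn(u,v)=\sum_{k=1}^4\Big((L_k\partial_ku,\partial_5v)-(L_k\partial_5u,\partial_kv)\Big),
\qquad
\gota(u,v)=\sum_{k=1}^5(\partial_ku,\partial_kv)-\tau\,\gotn(u,v).
\]
Here $\tau>0$ is so small that the coefficients of $\gota$ are pointwise elliptic with
$\mu=\frac12$.

Write $Mu=\int_Yu_y\,dy$, which is in $W$ for all $u\in V$. We claim that
\begin{equation}\label{en}
\gotn(u,v)=\int_K(\gamma Mu)\,\overline{\gamma Mv}\qquad(u,v\in V).
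\end{equation}
Let $\nabla'$ be the gradient in $x'$ and set
\[
J_y(\varphi,\psi)=\int_\Omega w^y\cdot
\big((\nabla'\varphi)\,\partial_5\psi-(\partial_5\varphi)\,\nabla'\psi\big).
\]
If $u\in\cH^1$ and $\psi\in H^1(\Omega)$, then the Cauchy--Schwarz inequality, first
in $y$ and then in $x$, shows that the integrand of $J_y(u_y,\psi)$ is integrable over
$\Omega\times Y$ and that
\begin{equation}\label{eJ}
\int_Y|J_y(u_y,\psi)|\,dy\le2\,\|w\|_2\,\|u\|_{\cH^1}\,\|\psi\|_{H^1}.
\end{equation}
By Fubini's theorem
\begin{equation}\label{enJ}
\gotn(u,v)=\int_YJ_y(u_y,M\overline v)\,dy+\int_YJ_y(\overline{v_y},Mu)\,dy .
\end{equation}
Let $\varphi,\psi\in C_c^\infty(K\times[0,1))$. The bracket in $J_y$ equals
$\nabla'(\varphi\,\partial_5\psi)-\partial_5(\varphi\,\nabla'\psi)$.
Since $\divv w^y=1$ and $w^y$ does not depend on $s$, one obtains
\[
J_y(\varphi,\psi)=-\int_\Omega\varphi\,\partial_5\psi
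+\int_K(\gamma\varphi)\,w^y\cdot\gamma(\nabla'\psi).
\]
For fixed $\psi$ this extends by continuity to all $\varphi\in W$.
The last term vanishes if $\varphi\in V_y$. Hence
\[
\int_YJ_y(u_y,\psi)\,dy=-\int_\Omega(Mu)\,\partial_5\psi
\]
for all $u\in V$. By \eqref{eJ} this extends to all $\psi\in W$.
Now \eqref{enJ} gives
$\gotn(u,v)=-\int_\Omega\partial_5\big((Mu)\,\overline{Mv}\big)$, which is \eqref{en}.
In particular $\gotn\ge0$ on $V_+\times V_+$. So \eqref{eBD} holds and $S$ is positive.

Finally consider
\[
u(x,y)=(1-s)\,\theta(x'-y,s)\prod_{j=1}^4x_j(1-x_j).
\]
Then $u\in V_+$. Its trace is a non-zero element of $L_2(K\times Y)$, because
$x'-y$ has a strictly positive density on $\widetilde K$ when $(x',y)$ is uniformly
distributed. So $\gotn(u,u)>0$ by \eqref{en}. On the other hand, \eqref{en} gives
\[
\sum_{F\in\pi}\gotn(\one_Fu,\one_Fu)
\le\Big(\max_{F\in\pi}\nu(F)\Big)\,\|\gamma u\|_{L_2(K\times Y)}^2 ,
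\]
which is smaller than $\gotn(u,u)$ if $\pi$ is fine enough.
Hence there are disjoint $F$ and $F'$ with $\gotn(\one_Fu,\one_{F'}u)>0$.
For these sets \eqref{ecoupled} holds with $v=u$.
\end{exam}

The exponents in Lemma~\ref{lw} use that $d=5$. It remains open whether (V1) can be
omitted in Theorem~\ref{t1} if $2\le d\le4$ and all $V_y$ are ideals.

\end{document}
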